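\documentclass{article}

\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cI}{\mathcal{I}}

\title{Path Splitting Based Rounding for Confluent Flows:\\
Tight Bounds on Congestion and Demand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider confluent flows in a directed graph with $k$ sinks, in which all flow leaving a vertex must use a single arc.
Chen et al.\ (JACM 2007) gave a $(1+\ln k)$-approximation for the minimum congestion and proved hardness of approximation within $(\log_2 k)/2$.
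They also showed that a third of the demand can be served without exceeding the congestion of a splittable flow.
We return to their algorithm and change how it rounds the tree formed by the sinks and the vertices they share.
We round a whole component of this tree, here a leaf-to-leaf path, in one step.
This gives the ratio $H_k=1+\frac12+\cdots+\frac1k$, and we prove that for every $k\geq 2$ no smaller ratio is possible unless $\mathrm{P}=\mathrm{NP}$.
The same scheme serves half of the demand, which is the best possible fraction.
\end{abstract}

\section{Introduction}

We study how to route the demands of the vertices of a directed graph to a set of $k$ sinks, where any demand may be delivered to any sink.
The \emph{congestion} of a flow is the largest amount that passes through one vertex.
If flow may be divided freely, then the minimum congestion $C^*$ can be found by linear programming.
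A flow is \emph{confluent} if every vertex forwards everything it handles along one arc.
Such a flow partitions the demands into $k$ disjoint trees, one for each sink.
We may thus view it as an allocation of chores in which the sinks are the agents and each bundle must be connected to its owner.

Confluence has a price, because demands that meet can never be separated again.
Chen, Rajaraman and Sundaram~\cite{CRS06} initiated the study of approximation algorithms for the problem.
Chen, Kleinberg, Lov\'asz, Rajaraman, Sundaram and Vetta~\cite{CKLRSV07} then gave a polynomial time algorithm with congestion at most $(1+\ln k)\cdot C^*$.
They also gave an instance that requires congestion $H_k\cdot C^*$, and proved that the optimal confluent flow is NP-hard to approximate within a factor of $(\log_2 k)/2$.

\paragraph{Routing with Limited Capacity.}
Confluent flows arise whenever the next hop depends only on the current location, as in destination-based packet forwarding or in an evacuation that follows exit signs.
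In these settings the capacity is often fixed, and the goal is to serve as much demand as possible.
Suppose that every vertex has capacity $1$ and that a splittable flow serves all demands within this capacity.
It was shown in~\cite{CKLRSV07} that a confluent flow can serve $1/3$ of the total demand, where each demand is either served in full or rejected.
Simple instances rule out any fraction above $1/2$.

\subsection{Our Results}

The bounds above leave three quantities undetermined: the worst ratio between confluent and splittable congestion, the best ratio achievable in polynomial time, and the fraction of demand that can always be served.
To our knowledge, the bounds of~\cite{CKLRSV07} are still the best known.
We determine all three quantities.

A related rounding problem arises in the work of Wu and Zhou~\cite{WZ24} on proportional allocations with subsidy.
They round a fractional allocation whose item-sharing graph is a forest.
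Rounding each shared item separately costs $1/2$ per edge.
They instead split the tree into components with several edges and round each component as a whole.
The room that one edge frees at an agent then offsets the excess caused by the next edge, and the cost falls to about $1/3$ per edge.

A sharing tree also appears in the algorithm of~\cite{CKLRSV07}, which rounds it at one shared vertex at a time.
We take the paths between two leaves as our components.
Along such a path the changes cancel at every interior sink.
Consequently no sink ever has more than $C^*$ units of flow still to receive, and all our upper bounds rest on this invariant.

\medskip
\noindent\textbf{Main Result 1} (Theorems~\ref{thm:congestion} and~\ref{thm:hardness}).
A confluent flow with congestion at most $H_k\cdot C^*$ can be computed in polynomial time.
For every $k\geq2$, it is NP-hard to approximate the minimum congestion of a confluent flow within any factor smaller than $H_k$.

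\medskip
\noindent\textbf{Main Result 2} (Theorem~\ref{thm:half}).
With unit capacities, a confluent flow that fully serves at least half as much demand as the best splittable flow can be computed in polynomial time.
The constant $1/2$ cannot be increased.

\medskip

The first result lowers the upper bound by an additive term that tends to about $0.42$, and raises the hardness bound by a factor that tends to $2\ln 2\approx1.39$.
The two bounds now agree for every $k$.
The second result is tight with respect to splittable flows. We do not prove a matching hardness bound for it.

The scheme has two further consequences.
When demands may be served in part, it serves a $1-1/e$ fraction of the optimum, and it is NP-hard to do better (Theorem~\ref{thm:partial}).
When demands carry arbitrary profits, a randomized version is an $8$-approximation (Theorem~\ref{thm:profit}).

\subsection{Other Related Works}

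\paragraph{Constrained Single-sink Flows.}
Dinitz, Garg and Goemans~\cite{DGG99} studied unsplittable flows, in which each demand follows one path but paths may separate after they meet.
Donovan et al.~\cite{DSVW07} showed that congestion $(1+\frac{1}{q-1})\cdot C^*$ is achievable if each vertex may use $q\geq2$ outgoing arcs.
For confluent flows with non-uniform capacities, see the algorithms of Shepherd, Vetta and Wilfong~\cite{SVW15} and the hardness results of Shepherd and Vetta~\cite{SV17}.
Our reduction places disjoint-paths gadgets at the crossings of a half-grid.
This device is due to Guruswami et al.~\cite{GKRSY03} and was applied to confluent flows in~\cite{SV17}.

\paragraph{Rounding on Forests.}
Rounding a fractional assignment with sparse support goes back to Lenstra, Shmoys and Tardos~\cite{LST90}.
Moving mass along a maximal path is the basic step of pipage rounding~\cite{AS04} and dependent rounding~\cite{GKPS06}, and we use it in the same form.
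Forests were also used by Casel et al.~\cite{CFINZ21} for balanced connected partitions without prescribed roots, and by Garg, Sharma and Wu~\cite{GSW26} for tight subsidy bounds.

\section{Preliminary}

An instance consists of a directed graph $G=(V,A)$, a set $S\subseteq V$ of $k$ sinks, and a rational demand $d(v)\geq0$ for each vertex.
We assume that every vertex with positive demand can reach a sink.
We also assume w.l.o.g.\ that sinks have no demand and no outgoing arcs: delete the arcs leaving each original sink, and give it one arc to a new sink.
For a function $f$ on the vertices and a set $X$, we write $f(X)=\sum_{v\in X}f(v)$.
We write $(z)^+=\max\{z,0\}$.

\begin{definition}[Flow]
Let $0\leq r(v)\leq d(v)$ for all $v\in V$.
A \emph{flow with supply $r$} is a vector $x\in\mathbb{R}_{\geq0}^A$ such that $\out(v)=\inn(v)+r(v)$ for all $v\notin S$, where $\inn(v)$ and $\out(v)$ are the total flow entering and leaving $v$.
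Its \emph{congestion} is $\max_{v\in V}\{\inn(v)+r(v)\}$.
It is \emph{complete} if $r=d$, and \emph{confluent} if each vertex has at most one outgoing arc with positive flow.
\end{definition}

We call an arc with positive flow a \emph{support arc}.
We use $C^*$ for the minimum congestion of a complete flow.

\begin{definition}[Routing Forest]
A \emph{routing forest} is a family $(T_s)_{s\in S}$ of vertex-disjoint trees in $G$, where $T_s$ is directed towards its root $s$.
\end{definition}

If a routing forest contains all vertices with $r(v)>0$, then it defines a confluent flow with supply $r$ and congestion $\max_s r(T_s)$.
Conversely, every confluent flow has this form once its flow cycles are removed.
It therefore suffices to construct routing forests.

The following instance from~\cite{CKLRSV07} serves as our running example.

\begin{example}\label{ex:harmonic}
The instance $\cI_k$ has $k$ layers.
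Layer $i$ has $i$ vertices, each with demand $1/i$.
For $i<k$, each vertex of layer $i$ has an arc to each vertex of layer $i+1$.
Each vertex of layer $k$ has an arc to its own sink.
Dividing the flow evenly at every vertex shows that $C^*=1$.
In a complete confluent flow, the path from the first layer visits every layer, so the congestion is at least $H_k$.
\end{example}

\section{Technical Overview}

The algorithm receives a flow $x$ with supply $r$ and congestion at most $1$, and grows the trees backwards from the sinks.
It simplifies the flow until the vertices shared by some group of sinks form a tree with these sinks, and then splits that tree by rounding along a path.
The two simplifications in Section~\ref{ssec:simplify} and the tree structure in Section~\ref{ssec:tree} come from~\cite{CKLRSV07}; we include proofs for completeness.
Our algorithm departs from theirs in Section~\ref{ssec:shift}.

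\subsection{Absorbing and Cancelling}\label{ssec:simplify}

We first remove all flow cycles, which does not increase the congestion.
We start with $T_s=\{s\}$ for every sink, and let $U=V\setminus S$ be the set of unassigned vertices.
Throughout the algorithm, each tree $T_s$ is contracted into its root and parallel arcs are merged.
Thus $x$ is a flow on $U\cup S$, and an arc $(u,s)$ stands for an arc of $G$ from $u$ into $T_s$.
A vertex of $U$ without outgoing flow has neither supply nor incoming flow, and we discard it.

We call $\ell_s=r(T_s)$ the \emph{load} of sink $s$, and $p_s=\inn(s)$ its \emph{pending flow}.
We maintain the following invariant, which holds initially:
\begin{equation}\label{eq:inv}
\begin{gathered}
\text{the support of $x$ is acyclic},\qquad p_s\leq1\ \text{ for all } s\in S,\\
\out(u)=\inn(u)+r(u)\leq1\ \text{ for all } u\in U.
\end{gathered}
\end{equation}

\paragraph{Absorbing.}
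Suppose that $u\in U$ sends all its flow on one arc $(u,s)$ with $s\in S$.
We move $u$ from $U$ to $T_s$, attach it by a corresponding arc of $G$, and redirect the arcs entering $u$ to $s$.

\paragraph{Cancelling.}
The \emph{flow-sharing graph} $D$ has vertex set $U\cup S$.
It contains every support arc, and a \emph{reverse arc} $(s,u)$ for every support arc $(u,s)$ with $s\in S$.
Suppose that $D$ has a simple directed cycle of length at least three, and let $\varepsilon$ be the least flow on a support arc of this cycle.
We subtract $\varepsilon$ from every support arc of the cycle.
For every reverse arc $(s,u)$ of the cycle, we add $\varepsilon$ to $x(u,s)$.

\begin{lemma}\label{lem:simplify}
Both operations preserve~\eqref{eq:inv} and reduce the number of support arcs.
Absorbing $u$ into $T_s$ increases $\ell_s$ by $r(u)$, decreases $p_s$ by $r(u)$, and does not affect the other sinks.
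Cancelling changes no load and no pending flow.
\end{lemma}

The routine proof is in Appendix~\ref{sec:missing}.

\subsection{Flow-sharing Graph and Tree Structure}\label{ssec:tree}

\begin{definition}[Sharing Tree]
A \emph{sharing tree} is a set $Q\subseteq U\cup S$ with $|Q|\geq 2$ such that
\begin{itemize}
\item every support arc leaving $Q\cap U$ ends in $Q\cap S$, and every support arc entering $Q\cap S$ starts in $Q\cap U$;
\item these arcs, with directions ignored, form a tree on $Q$ whose leaves are all sinks.
\end{itemize}
\end{definition}

\begin{lemma}[Tree Structure]\label{lem:tree}
Suppose that $U\neq\emptyset$, every vertex of $U$ has outgoing flow, and neither absorbing nor cancelling applies.
Then a sharing tree exists and can be found in polynomial time.
\end{lemma}
\begin{proof}
Fix a vertex of $U$.
Among the strongly connected components of $D$ that are reachable from it, let $Q$ be one that no arc of $D$ leaves.
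Every vertex of $U$ has an outgoing arc in $D$.
So does every reachable sink, namely the reverse of the arc by which it is reached.
Hence $|Q|\geq2$.

Each arc inside $Q$ lies on a simple directed cycle.
This cycle has length two, since cancelling does not apply.
As the support is acyclic, the cycle consists of an arc $(u,s)$ with $s\in S$ and its reverse.
Since neither a support arc nor a reverse arc leaves $Q$, the first condition follows.

Every edge of the underlying graph of $Q$ can be traversed in both directions in $D$.
An undirected cycle would therefore give a directed cycle of length at least three, so the underlying graph is a tree.
A vertex of $Q\cap U$ of degree one could be absorbed.
Hence all leaves are sinks.
\end{proof}

\subsection{Path Splitting and Rounding}\label{ssec:shift}

The algorithm of~\cite{CKLRSV07} picks one leaf of the sharing tree and moves flow between this leaf and a sink at distance two.
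The latter sink may have other neighbors, so its pending flow may grow beyond $1$.
We continue the move until it arrives at a second leaf.

\paragraph{Shifting.}
Let $s\neq s'$ be leaves of a sharing tree, and let
\[
s=s_0,\ u_1,\ s_1,\ u_2,\ \ldots,\ u_q,\ s_q=s'
\]
be the path between them.
Let $\varepsilon=\min_{1\leq i\leq q}x(u_i,s_{i-1})$.
To \emph{shift from $s$ to $s'$}, we subtract $\varepsilon$ from $x(u_i,s_{i-1})$ and add $\varepsilon$ to $x(u_i,s_i)$, for every $i$.
At least one edge of the path disappears, which splits the tree.
The two directions of shifting are the counterparts of the schemes $\mathsf{LL}$ and $\mathsf{RR}$ of~\cite{WZ24}, which round both items of a two-edge path to the same side.

\begin{lemma}\label{lem:shift}
Shifting from $s$ to $s'$ preserves~\eqref{eq:inv} and reduces the number of support arcs.
It decreases $p_s$ by $\varepsilon$, increases $p_{s'}$ by $\varepsilon$, and changes no other pending flow and no load.
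\end{lemma}
\begin{proof}
Each $u_i$ moves $\varepsilon$ between two of its outgoing support arcs, so $\out(u_i)$ stays the same.
No support arc is created, and an arc attaining the minimum is removed.
Each interior sink $s_i$ gains $\varepsilon$ from $u_i$ and loses $\varepsilon$ from $u_{i+1}$.
The only pending flow that grows is $p_{s'}$.
Since $s'$ is a leaf, it receives flow from $u_q$ alone, and thus $p_{s'}\leq\out(u_q)\leq1$ after the shift.
\end{proof}

Both directions are always allowed, so we leave the choice to a \emph{direction rule} that depends on the objective.
Algorithm~\ref{alg:main} puts the three operations together.

\begin{algorithm}[htbp]
\caption{Path Splitting}\label{alg:main}
\KwIn{A flow $x$ with supply $r$ and congestion at most $1$, and a direction rule.}
Remove all flow cycles; set $U\gets V\setminus S$ and $T_s\gets\{s\}$ for all $s\in S$\;
\While{$x$ has a support arc}{
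  Discard the vertices of $U$ that have no outgoing flow\;
  \uIf{some $u\in U$ sends all its flow to one sink $s$}{
    Absorb $u$ into $T_s$\;
  }
  \uElseIf{$D$ has a simple directed cycle of length at least three}{
    Cancel the cycle\;
  }
  \Else{
    Take two leaves of a sharing tree and shift between them as the rule directs\;
  }
}
\KwOut{The routing forest $(T_s)_{s\in S}$.}
\end{algorithm}

By Lemmas~\ref{lem:simplify}, \ref{lem:tree} and~\ref{lem:shift}, there are at most $|A|$ iterations, and each takes polynomial time (see Appendix~\ref{sec:missing}).
At the start we have $\sum_s p_s=r(V)$.
At the end all pending flows are zero, and the forest contains every vertex with positive supply.

\begin{example}
Consider $\cI_3$ with layers $\{z\}$, $\{u_1,u_2\}$ and $\{v_1,v_2,v_3\}$, where $v_i$ leads to sink $s_i$.
Let $z$ send $1/2$ to each $u_i$.
Let $u_1$ send $2/3$ to $v_1$ and $1/3$ to $v_2$, and let $u_2$ send $1/3$ to $v_2$ and $2/3$ to $v_3$.
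After $v_1,v_2,v_3$ are absorbed, the sharing tree is the path $s_1,u_1,s_2,u_2,s_3$.
Table~\ref{tab:run} shows a run that ends with congestion $11/6=H_3$.
The first shift passes through $s_2$ without changing its pending flow.
\end{example}

\begin{table}[htbp]
\centering
\begin{tabular}{l|c|c|c}
Operation & $s_1$ & $s_2$ & $s_3$\\ \hline
absorb $v_1,v_2,v_3$ & $(1/3,\,2/3)$ & $(1/3,\,2/3)$ & $(1/3,\,2/3)$\\
shift from $s_1$ to $s_3$ & $(1/3,\,1/3)$ & $(1/3,\,2/3)$ & $(1/3,\,1)$\\
absorb $u_2$ & $(1/3,\,1/3)$ & $(1/3,\,2/3)$ & $(5/6,\,1/2)$\\
shift from $s_1$ to $s_2$ & $(1/3,\,0)$ & $(1/3,\,1)$ & $(5/6,\,1/2)$\\
absorb $u_1$ & $(1/3,\,0)$ & $(5/6,\,1/2)$ & $(5/6,\,1/2)$\\
shift from $s_2$ to $s_3$ & $(1/3,\,0)$ & $(5/6,\,0)$ & $(5/6,\,1)$\\
absorb $z$ & $(1/3,\,0)$ & $(5/6,\,0)$ & $(11/6,\,0)$
\end{tabular}
\caption{The pairs $(\ell_s,p_s)$ during a run on $\cI_3$.}\label{tab:run}
\end{table}

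\section{Rounding Trees for Minimum Congestion}

This section proves Main Result 1. We begin with the algorithm and then give the matching hardness bound.

\subsection{Shifting towards the Lighter Leaf}

\begin{theorem}\label{thm:congestion}
A complete confluent flow with congestion at most $H_k\cdot C^*$ can be computed in polynomial time.
Moreover, for every $1\leq j\leq k$, its $j$ heaviest trees have total demand at most $j\,(1+H_k-H_j)\cdot C^*$.
\end{theorem}

By Example~\ref{ex:harmonic}, the factor $H_k$ is the exact worst-case ratio between confluent and splittable congestion.

\paragraph{Load Rule.}
Shift from the leaf with the larger load to the leaf with the smaller load, breaking ties arbitrarily.

\medskip

Under this rule, the trees whose loads exceed a threshold exceed it by at most $1$ on average.

\begin{lemma}\label{lem:excess}
Under the load rule, the final loads satisfy, for every $t\geq0$,
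\[
\sum_{s\in S}(\ell_s-t)^+\ \leq\ \bigl|\{s\in S:\ell_s>t\}\bigr|.
\]
\end{lemma}

We first derive the theorem from the lemma.
The averaging step is the one familiar from cup games~\cite{DS87}.

\begin{proof}[Proof of Theorem~\ref{thm:congestion}]
The case $C^*=0$ is trivial, so scale the demands to make $C^*=1$.
Run Algorithm~\ref{alg:main} with the load rule on a complete flow of congestion $1$.
Number the sinks so that the final loads satisfy $\ell_1\geq\cdots\geq\ell_k$, and let $M_j=(\ell_1+\cdots+\ell_j)/j$.
The total demand equals the initial total pending flow, so $M_k\leq1$.

For $j<k$, apply Lemma~\ref{lem:excess} with $t=\ell_{j+1}$.
At most $j$ loads exceed $t$, and hence $j\,(M_j-\ell_{j+1})\leq j$.
Therefore
\[
M_j-M_{j+1}=M_j-\frac{jM_j+\ell_{j+1}}{j+1}=\frac{M_j-\ell_{j+1}}{j+1}\leq\frac1{j+1}.
\]
Summing these inequalities gives $M_j\leq1+H_k-H_j$ for all $j\leq k$.
In particular, the congestion is $\ell_1=M_1\leq H_k$.
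\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:excess}]
Fix $t\geq0$.
At any point of the run, let
\[
B=\{s\in S:\ell_s>t\}\qquad\text{and}\qquad\Psi=\sum_{s\in B}(\ell_s+p_s-t-1).
\]
Initially $B=\emptyset$ and $\Psi=0$.
We show that no operation increases $\Psi$.
\begin{itemize}
\item Cancelling changes neither $B$ nor $\Psi$.
\item Absorbing a vertex into $T_s$ preserves $\ell_s+p_s$, so $\Psi$ changes only if $s$ enters $B$.
In that case $\ell_s\leq t$ and $p_s\leq1$ held before the operation, and the new term is at most $0$.
\item A shift from $s$ to $s'$ does not change $B$, and it has $\ell_s\geq\ell_{s'}$.
If $s'\in B$, then also $s\in B$, and the two changes cancel.
If $s'\notin B$, then no term increases.
\end{itemize}
At the end all pending flows are zero, so $\Psi\leq0$ is the claimed inequality.
\end{proof}

\subsection{A Matching Hardness Bound}\label{ssec:hardness}

\begin{theorem}\label{thm:hardness}
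For every $k\geq2$, it is NP-hard to distinguish instances with $k$ sinks that have a complete confluent flow of congestion $1$ from those in which every complete confluent flow has congestion at least $H_k$.
\end{theorem}

We reduce from the following problem, which Fortune, Hopcroft and Wyllie~\cite{FHW80} proved NP-complete.
Given a directed graph $\Gamma$ with distinct vertices $a,a',b,b'$, decide whether it has an $a$--$a'$ path and a $b$--$b'$ path that are vertex-disjoint.
We may assume that each of the two paths exists on its own.

\paragraph{The Construction.}
The graph has $k$ \emph{rows} (see Figure~\ref{fig:row}).
Row $i$ contains \emph{demand vertices} $v_{i,1},\ldots,v_{i,i}$, \emph{exits} $o_{i,1},\ldots,o_{i,i}$, and copies $\Gamma_{i,1},\ldots,\Gamma_{i,i-1}$ of $\Gamma$.
Each $v_{i,j}$ has demand $1/i$, and all other vertices have demand $0$.
For each copy $\Gamma_{i,j}$ we add the four arcs
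\[
o_{i-1,j}\to a,\qquad a'\to o_{i,j},\qquad v_{i,j}\to b,\qquad b'\to v_{i,j+1},
\]
where $a,a',b,b'$ are the terminals of that copy.
We also add the arc $v_{i,i}\to o_{i,i}$ for every $i$.
The sinks are the exits of row $k$.
Every demand vertex can reach a sink, and the total demand is $k$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[>=stealth]
\node (v1) at (0,0) {$v_{3,1}$};
\node[draw,minimum size=9mm] (g1) at (2,0) {$\Gamma_{3,1}$};
\node (v2) at (4,0) {$v_{3,2}$};
\node[draw,minimum size=9mm] (g2) at (6,0) {$\Gamma_{3,2}$};
\node (v3) at (8,0) {$v_{3,3}$};
\node (t1) at (2,1.5) {$o_{2,1}$};
\node (t2) at (6,1.5) {$o_{2,2}$};
\node (o1) at (2,-1.5) {$o_{3,1}$};
\node (o2) at (6,-1.5) {$o_{3,2}$};
\node (o3) at (8,-1.5) {$o_{3,3}$};
\draw[->] (v1)--node[above,pos=0.8]{$b$}(g1);
\draw[->] (g1)--node[above,pos=0.2]{$b'$}(v2);
\draw[->] (t1)--node[right,pos=0.7]{$a$}(g1);
\draw[->] (g1)--node[right,pos=0.3]{$a'$}(o1);
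\draw[->] (v2)--(g2);
\draw[->] (g2)--(v3);
\draw[->] (t2)--(g2);
\draw[->] (g2)--(o2);
\draw[->] (v3)--(o3);
\end{tikzpicture}
\caption{Row $3$ of the construction, together with the exits of row $2$.}\label{fig:row}
\end{figure}

\begin{lemma}\label{lem:no}
Suppose that $\Gamma$ is a no-instance, and consider a routing forest that contains all demand vertices.
If a tree contains a demand vertex of row $i<k$, then it contains a demand vertex of row $i+1$.
\end{lemma}
\begin{proof}
Let $R$ be the tree path from the given demand vertex to its sink.
It leaves row $i$ from an exit $o_{i,j}$ and enters $\Gamma_{i+1,j}$ at $a$.
It then leaves this copy from $b'$ or from $a'$.
In the first case, its next vertex is $v_{i+1,j+1}$, and we are done.

In the second case, $R$ contains an $a$--$a'$ path inside the copy.
Let $R'$ be the tree path from $v_{i+1,j}$ to its sink, which enters the same copy at $b$.
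If $R'$ belonged to a different tree, then it would be vertex-disjoint from $R$ and would have to leave the copy from $b'$.
This would make $\Gamma$ a yes-instance.
Hence $v_{i+1,j}$ lies in the same tree as $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Suppose that $\Gamma$ is a yes-instance, and fix the two disjoint paths in every copy.
For each $i$, start at $v_{i,1}$ and follow the $b$--$b'$ paths of row $i$ through $v_{i,2},\ldots,v_{i,i}$.
Then move to $o_{i,i}$ and follow the $a$--$a'$ paths of $\Gamma_{i+1,i},\ldots,\Gamma_{k,i}$ to the sink $o_{k,i}$.
These $k$ paths are vertex-disjoint and contain all demand vertices.
Each has demand $1$, so they define a complete confluent flow of congestion $1$.

Suppose that $\Gamma$ is a no-instance.
By Lemma~\ref{lem:no}, the tree containing $v_{1,1}$ contains a demand vertex of every row.
Its demand is at least $1+\frac12+\cdots+\frac1k=H_k$.
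\end{proof}

\section{Rounding Trees for Maximum Demand}

We now require congestion at most $1$ and maximize the demand served.
By linear programming, we can compute a flow of congestion at most $1$ whose supply $r\leq d$ maximizes $r(V)$.
This value bounds the demand served by any confluent flow, and it equals $d(V)$ when $C^*\leq1$.
We first treat the easier case in which a demand may be served in part.

\subsection{Partial Service}

\begin{theorem}\label{thm:partial}
Given a flow with supply $r$ and congestion at most $1$, we can compute in polynomial time a confluent flow with congestion at most $1$ and total supply at least $(1-1/e)\cdot r(V)$.
For every $\eta>0$, it is NP-hard to serve a $1-1/e+\eta$ fraction of the demand served by the best confluent flow.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:main} with the load rule, and let $F(t)=\sum_s(\ell_s-t)^+$.
The function $F$ is continuous and piecewise linear.
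Away from its breakpoints we have $F'(t)=-|\{s:\ell_s>t\}|$, so Lemma~\ref{lem:excess} gives $F'(t)\leq-F(t)$.
Hence $e^tF(t)$ is non-increasing, and $F(1)\leq F(0)/e=r(V)/e$.
Serving $\min\{\ell_s,1\}$ units in each tree serves $r(V)-F(1)\geq(1-1/e)\cdot r(V)$ in total.

For the hardness, use the construction of Section~\ref{ssec:hardness} with a large constant $k$.
In a yes-instance, all $k$ units of demand can be served.
In a no-instance, take any confluent flow of congestion at most $1$.
Extend its routing forest to all demand vertices, by following a path from each missing one towards a sink until it meets the forest.
Let $j=\lfloor(k+1)/e\rfloor-1$, so that $H_k-H_j\geq\ln\frac{k+1}{j+1}\geq1$.

Suppose that exactly $q$ trees contain demand vertices of rows $1,\ldots,j$.
By Lemma~\ref{lem:no}, each of them has demand at least $H_k-H_j\geq1$ in the later rows.
These trees thus contain at least $j+q$ units of demand, and they serve at most $q$ units.
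So at most $k-j$ units are served in total, and $(k-j)/k$ tends to $1-1/e$.
\end{proof}

\subsection{All-or-nothing Service}

From now on, each demand is served in full or rejected.
A demand larger than $1$ can never be served, so we set it to $0$ before solving the linear program.
We thus assume $d(v)\leq1$ for all $v$.

\begin{theorem}\label{thm:half}
Given a flow with supply $r$ and congestion at most $1$, we can compute in polynomial time a confluent flow with congestion at most $1$ that fully serves a set of vertices with total demand at least $r(V)/2$.
The constant $1/2$ cannot be increased, even when $r=d$.
\end{theorem}

Choosing a feasible subset of each tree after applying Theorem~\ref{thm:partial} could lose another factor of two.
We avoid this loss with a direction rule that depends on the individual demands in a tree.
The reason is that many small demands are easier to repack than one large demand.

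\paragraph{The Served Sets.}
Each sink $s$ keeps a served subset of $T_s$ with total demand $K_s\leq1$.
As long as $d(T_s)\leq1$, all of $T_s$ is served.
Let $u$ be the first vertex whose absorption makes $d(T_s)>1$.
At that moment we build a second set: we start with $u$, scan the earlier vertices of $T_s$, and add each one that keeps the total demand at most $1$.
We keep whichever of the old set and the new set has the larger demand, and never change it afterwards.
Note that $K_s$ never decreases.

\paragraph{Rate Rule.}
For each sink $s$, define
\[
P_s=\prod_{v\in T_s}\bigl(1-d(v)\bigr)
\qquad\text{and}\qquad
g_s=\begin{cases}1-\dfrac1{2P_s}&\text{if }P_s>1/2,\\[2mm]0&\text{otherwise.}\end{cases}
\]
We call $g_s$ the \emph{rate} of $s$.
It equals $1/2$ initially and never increases.
The rule shifts from the leaf with the smaller rate to the leaf with the larger rate, breaking ties arbitrarily.

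\medskip

We credit each unit of pending flow at $s$ with the value $g_s$.
The next lemma shows that the served demand pays for this credit.

\begin{lemma}\label{lem:rate}
Absorbing a vertex into $T_s$ does not decrease $K_s+g_s\,p_s$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Run Algorithm~\ref{alg:main} with the rate rule, and consider
\[
\Phi=\sum_{s\in S}(K_s+g_s\,p_s).
\]
Initially $\Phi=r(V)/2$.
Cancelling does not change $\Phi$.
A shift of $\varepsilon$ from $s$ to $s'$ changes it by $\varepsilon\,(g_{s'}-g_s)\geq0$.
Absorbing does not decrease it, by Lemma~\ref{lem:rate}.
At the end all pending flows are zero, so $\sum_sK_s\geq r(V)/2$.
Routing the served vertices along their trees gives congestion $\max_sK_s\leq1$.

For tightness, take $k$ sinks and $2k-1$ further vertices, each with demand $k/(2k-1)$ and an arc to every sink.
Dividing each demand evenly gives a complete flow of congestion $1$.
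No two demands fit into one tree, so at most a $k/(2k-1)$ fraction of the demand can be served.
This fraction tends to $1/2$.
\end{proof}

It remains to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:rate}]
Let $u$ be the absorbed vertex and let $\delta=d(u)$.
Write $K,P,g,p$ for the values at $s$ before the operation, and $K',g'$ for the values after it.
Since $g\geq g'\geq0$, $p\leq1$ and $r(u)\leq\delta$, the change in $K_s+g_sp_s$ is
\[
K'-K-g'\,r(u)-(g-g')\,p\ \geq\ K'-K-g'\delta-(g-g').
\]
It therefore suffices to show that
\begin{equation}\label{eq:rate}
K'-K+(1-\delta)\,g'\ \geq\ g.
\end{equation}
This is clear if $g=0$, so assume $P>1/2$.
Let $\sigma$ be the total demand of $T_s$ before the operation.
From $P\leq e^{-\sigma}$ we get $\sigma<\ln2<1$, and hence $K=\sigma$.

\paragraph{Case 1: $\sigma+\delta\leq1$.}
Here $K'-K=\delta$.
The new product is $(1-\delta)P$, so the definition of the rate gives $(1-\delta)\,g'\geq(1-\delta)-\frac1{2P}$; this also holds when $\delta=1$.
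The left side of~\eqref{eq:rate} is thus at least $1-\frac1{2P}=g$.

\paragraph{Case 2: $\sigma+\delta>1$.}
Let $\mu$ be the largest demand in $T_s$ before the operation.
The scan that builds the second set must reject some earlier vertex, whose demand is at most $\mu$.
Hence $K'>1-\mu$, and $K'-K>1-(\sigma+\mu)$.
To obtain~\eqref{eq:rate}, it is enough to show that $(\sigma+\mu)\,P\leq1/2$.

We have $P\leq(1-\mu)\,e^{-(\sigma-\mu)}$.
Applying the inequality $y\leq e^{y-1}$ to $y=\sigma+\mu$ and to $y=2-2\mu$ gives
\[
(\sigma+\mu)\,P\ \leq\ e^{\sigma+\mu-1}\cdot\frac{e^{1-2\mu}}2\cdot e^{\mu-\sigma}\ =\ \frac12.\qedhere
\]
\end{proof}

\subsection{Demands with Profits}

Finally, suppose that fully serving a vertex $v$ with $d(v)>0$ earns a profit $\pi(v)\geq0$.
We now choose the flow of congestion at most $1$ that maximizes $\sum_v\pi(v)\,r(v)/d(v)$, which bounds the optimal profit from above.
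The following theorem then gives an $8$-approximation in expectation.

\begin{theorem}\label{thm:profit}
Given a flow with supply $r$ and congestion at most $1$, a randomized polynomial time algorithm computes a confluent flow with congestion at most $1$ that fully serves each vertex $v$ with $d(v)>0$ with probability at least $r(v)/(8\,d(v))$.
\end{theorem}
\begin{proof}
We use the unbiased direction rule of dependent rounding~\cite{GKPS06}.
Suppose that shifting from $s$ to $s'$ would move $\varepsilon$, and that the opposite shift would move $\varepsilon'$.
We choose the former with probability $\varepsilon'/(\varepsilon+\varepsilon')$, and the latter otherwise.
By Lemmas~\ref{lem:simplify} and~\ref{lem:shift}, the quantity $\ell_s+p_s$ is then a martingale for every sink $s$.

Fix $v$ with $r(v)>0$, and condition on the run up to and including the absorption of $v$, say into $T_s$.
The run has a bounded number of steps and ends with zero pending flow.
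So the expected supply absorbed into $T_s$ after $v$ equals the current value of $p_s$, which is at most $1$.

Independently of the run and of each other, we \emph{mark} each vertex $u$ of positive demand with probability $r(u)/d(u)$.
Let $X_v$ be the total demand of the marked vertices that join the tree of $v$ after $v$.
Then $\mathbb{E}[X_v]\leq1$, and $X_v$ is independent of the mark of $v$.
Call $v$ \emph{good} if it is marked and $X_v\leq2$.
By Markov's inequality, $v$ is good with probability at least $r(v)/(2\,d(v))$.

In each tree, the earliest good vertex forms a group by itself.
The remaining good vertices have total demand at most $2$.
We place them in singleton groups, and merge two groups whenever their union has demand at most $1$.
At most three groups remain, since four would form two pairs of demand more than $1$ each.
After adding empty groups, each tree has exactly four groups, each of demand at most $1$.
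We serve one of them, chosen uniformly at random.
\end{proof}

\section{Conclusion and Open Problems}

We rounded the sharing tree of a splittable flow along leaf-to-leaf paths, which keeps the pending flow of every sink bounded.
This determines the approximability of the minimum congestion of confluent flows, which is $H_k$ for every $k\geq2$.
It also determines the fraction of demand that can always be served in full, which is $1/2$.

Several questions remain.
The hardness proof of Theorem~\ref{thm:partial} also applies to all-or-nothing service, so the best polynomial time ratio for that problem lies between $e/(e-1)$ and $2$ unless $\mathrm{P}=\mathrm{NP}$.
Improving on $2$ would require a stronger upper bound on the optimum than splittable flows provide.
We have not optimized the constant $8$ for profits.
Finally, when $C^*\leq1$, Theorem~\ref{thm:profit} gives a distribution over confluent flows of congestion at most $1$ that serves every demand with constant probability.
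We do not know whether a constant number of such flows can serve all demands between them, as is the case for unsplittable flows~\cite{DGG99}.

\appendix

\section{Missing Proofs}\label{sec:missing}

\begin{proof}[Proof of Lemma~\ref{lem:simplify}]
Absorbing $u$ into $T_s$ removes the support arc $(u,s)$ and redirects the arcs entering $u$, so the number of support arcs decreases.
The remaining vertices of $U$ keep their total incoming and outgoing flow.
The pending flow of $s$ becomes $p_s-\out(u)+\inn(u)=p_s-r(u)$, and its load grows by $r(u)$.

Now consider cancelling a cycle.
Reverse arcs lead from sinks to $U$, and only support arcs leave vertices of $U$.
So the cycle contains a support arc, and $\varepsilon>0$ is well defined.
Since the cycle is simple and has length at least three, it does not contain both an arc and its reverse.
Hence an arc attaining the minimum leaves the support, and no arc enters the support.

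A sink on the cycle is entered by a support arc and left by a reverse arc.
It loses $\varepsilon$ on one incoming arc and gains $\varepsilon$ on another, so its pending flow stays the same.
A vertex $u\in U$ on the cycle is left by a support arc.
If it is entered by a support arc, then both $\inn(u)$ and $\out(u)$ decrease by $\varepsilon$.
If it is entered by a reverse arc, then it moves $\varepsilon$ between two outgoing arcs.
In both cases, flow conservation and the bound $\out(u)\leq1$ are preserved.

Neither operation creates a support arc between two vertices of $U$, and sinks have no outgoing support arcs.
Hence the support remains acyclic.
\end{proof}

\paragraph{Running Time.}
To find a simple cycle of length at least three in $D$, we try each arc $(y,z)$ and search for a path from $z$ to $y$ that avoids the arc $(z,y)$.
If there is no such cycle, we find a sharing tree from the strongly connected components of $D$, as in Lemma~\ref{lem:tree}.
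Flow values change only by additions and subtractions.
They therefore stay in $[0,1]$ and remain multiples of $1/L$, where $L$ is a common denominator of the input flow.
Each $P_s$ is a product of at most $|V|$ rational numbers from the input.
Thus all numbers have polynomial length, and every iteration takes polynomial time under each of the three direction rules.

\end{document}
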